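\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\ON}{\mathscr{ON}}
\newcommand{\MON}{\mathscr{MON}}
\newcommand{\cost}{\mathit{cost}\,}
\newcommand{\wavecost}{\mathit{wavecost}\,}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\IP}{\mathrm{IP}}

\title{Two-period grooming with arbitrary ratios:\\ drop cost and wavelengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-period grooming partitions the edges of $K_n$ into graphs with at most $C$ edges, each having at most $C'$ edges inside a fixed set of $v$ vertices. Its drop cost is the total number of vertices of these graphs. The minimum drop cost is known for $C\le4$, where it is given by a finite table of quadratic formulas. We prove that such a table exists for every $C$ and $C'$. It is exact for all $n$ and $v$, and it also gives the least number of wavelengths in a grooming of minimum cost. We compute the cost explicitly to within $O(n)$, and to within $O(1)$ when $v$ and $n-v$ are large. We also find the ratio $v/(n-v)$ at which the second period starts to affect the leading term. For infinitely many $C$, including $C=5$, we give exact formulas up to a bounded distance from this threshold. The main tool is a theorem on decompositions with a prescribed number of blocks of each kind, valid however unequal $v$ and $n-v$ are.
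\end{abstract}

\noindent\textbf{Keywords:} traffic grooming, graph decomposition, design theory, integer programming, Presburger arithmetic.

\section{Introduction}

In a unidirectional SONET/WDM ring several requests can share a wavelength, and a wavelength needs an add-drop multiplexer only at the nodes where one of its requests ends. Suppose that every two of $n$ nodes communicate and that a wavelength carries $C$ requests. An assignment of wavelengths is then a partition of the edges of $K_n$ into graphs with at most $C$ edges. The number of multiplexers, called the \emph{drop cost}, is the total number of vertices of these graphs. Its minimum is written $\cost\ON(n,C)$.

Colbourn, Quattrocchi and Syrotiuk \cite{CQS1} asked for an assignment that also serves a second period. In that period only a set $V$ of nodes is active, and a wavelength carries only $C'<C$ requests.

\medskip
\noindent\textsc{Two-Period Grooming}
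\begin{itemize}
\item[]\textbf{Input:} Integers $C>C'\ge1$ and disjoint sets $V,W$ of sizes $v,w$, with $n=v+w$.
\item[]\textbf{Output:} A partition of the edges of the complete graph on $V\cup W$ into graphs (\emph{blocks}), each with at most $C$ edges, of which at most $C'$ lie inside $V$.
\item[]\textbf{Objective:} Minimize the sum of the numbers of vertices of the blocks.
\end{itemize}

As in \cite{BCGQS}, the minimum is $\cost\ON(n,v;C,C')$. The least number of blocks in a partition attaining it is $\wavecost\MON(n,v;C,C')$. Blocks correspond to wavelengths and need not be connected.

\begin{example}
Take vertices $x_i,y_i$ for $i\in\mathbb Z_3$, and let $V=\{x_0,x_1,x_2\}$. Let block $i$ consist of $x_iy_i$ and the four edges from $\{x_i,y_i\}$ to $\{x_{i+1},y_{i+1}\}$. Each block has one edge inside $V$. No graph with at most five edges has fewer vertices per edge than these blocks, so $\cost\ON(6,3;5,1)=12$.
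\end{example}

Earlier work treats one ratio at a time. The one-period problem is solved for $C\le5$ and has been studied for $6\le C\le9$; see \cite{BCLY,GKW} and their references. The two-period problem was solved for $C\le3$ in \cite{CQS1,CQS2}. Bermond, Colbourn, Gionfriddo, Quattrocchi and Sau \cite{BCGQS} determined both the drop cost and the wavecost for $C=4$. We know of no solution for any $C\ge5$. The answers in \cite{BCGQS} are finite tables: inequalities and congruences on $v$ and $w$ select a quadratic polynomial.

Here we treat all ratios together. Constants may depend on $C$, but never on $v$ or $w$.
\begin{enumerate}
\item For every $C>C'$, both $\cost\ON(n,v;C,C')$ and $\wavecost\MON(n,v;C,C')$ are given exactly, for all $v,w\ge0$, by a finite table of quadratic polynomials. The same holds for the whole trade-off between drop cost and wavelengths (Theorem~\ref{main}).
\item The cost is within $O(n)$ of an explicit linear program in three variables. When $v$ and $w$ are large, it is within $O(1)$ of an explicit integer program that records only degrees (Theorem~\ref{programs}).
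\item There is an explicit $\theta=\theta(C,C')$ such that the second period adds only $O(n)$ to the cost if $v\le\theta w$, and strictly raises the cost if $v\ge\theta w+K$, for a constant $K$. For $C=5,8,9,13,14,\dots$ we give the cost and wavecost exactly when $v\le\theta w-K$ (Theorems~\ref{threshold} and~\ref{exact}).
\end{enumerate}
Table~\ref{five} shows the outcome for the first open ratio.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$C'$ & $\theta$ & range & $\cost\ON(n,v;5,C')$ up to $O(n)$\\ \hline
any & & $v\le\theta w$ & $\frac25n^2$\\ \hline
$1$ & $\frac23$ & $\frac23w\le v\le\frac32w$ & $v^2+\frac25vw+\frac25w^2$\\
$1$ & $\frac23$ & $v\ge\frac32w$ & $v^2+\frac12vw+\frac14w^2$\\
$2$ & $\frac43$ & $v\ge\frac43w$ & $\frac34v^2+\frac13vw+\frac25w^2$\\
$3,4$ & $3$ & $v\ge3w$ & $\frac12v^2+\frac12vw+\frac25w^2$\\ \hline
\end{tabular}
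\caption{Ratio $C=5$. If $v\le\theta w-K$, the cost is exactly $4\lfloor\binom n2/5\rfloor$ plus $0$, $2$ or $3$, according as $\binom n2\equiv0$, $1$ or $3\pmod5$.}
\label{five}
\end{table}

These results come from a theorem on decompositions with a prescribed number of blocks of each kind (Theorem~\ref{realize}). The closest result we know is that of Caro and Yuster \cite{CY}, which concerns one class of vertices and graphs whose degree sequences have the same greatest common divisor. Our one deep input is a decomposition theorem of Keevash \cite{K2}. It concerns a single graph and vertex classes of comparable size, and Sections~\ref{comparable} and~\ref{large} remove these two restrictions in our setting. The use of linear programming duality for two-period grooming is due to \cite{CQS2}.

\section{Notation and Preliminaries}

Put $X_1=V$, $X_2=W$ and $X=V\cup W$. Vertices of $X_i$ have \emph{colour} $i$. In a vertex-coloured graph $G$, let $e_{ij}(G)$ count the edges whose ends have colours $i$ and $j$, and let $d_G(x,Y)$ count the neighbours of $x$ in $Y$. The \emph{defect} of a graph is the maximum degree of its complement. We write $\|\cdot\|$ for the maximum norm, and $\eps\ll\delta$ when $\eps$ is sufficiently small in terms of $\delta$ and the constants already fixed.

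A \emph{type} is a graph $B$ whose vertices, called \emph{roles}, are coloured $1$ or $2$. The number of roles is $|B|$. A \emph{family} $\cF$ is a finite list of types with disjoint sets of roles. Isolated roles and isomorphic types are allowed unless excluded. For a role $u$, let $B(u)$ be its type, $X(u)$ the class of its colour, and $d_j(u)$ its number of neighbours of colour $j$.

A \emph{copy} of $B$ in $G$ is a colour-preserving injection $Q$ of the roles of $B$ into $G$ that maps edges to edges. A \emph{packing} is a list of edge-disjoint copies, and a \emph{decomposition} is a packing that uses every edge. The \emph{census} $m=(m_B)$ of a packing counts the copies of each type. The \emph{load} $r_{x,u}$ counts the copies with $Q(u)=x$.

Let $\cF(C,C')$ contain one representative of each type with no isolated roles, at most $C$ edges, and $e_{11}\le C'$. Groomings are exactly the decompositions of $K_X$ into this family. A grooming has drop cost $\sum m_B|B|$ and uses $\sum m_B$ wavelengths.

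The loads of a decomposition of $G$ satisfy
\begin{align}
\sum_{x\in X(u)}r_{x,u}&=m_{B(u)} &&\text{for every role }u,\tag{P1}\\
\sum_{u:\,x\in X(u)}r_{x,u}\,d_j(u)&=d_G(x,X_j) &&\text{for every }x\in X\text{ and every }j.\tag{P2}
\end{align}
Any nonnegative integer solution $r$ is a \emph{plan} for $G$ with census $m$. Summing (P2) gives $e_{ij}(G)=\sum_Bm_Be_{ij}(B)$. A plan is \emph{$K$-even} if $r_{x,u}$ is always within $K$ of $m_{B(u)}/|X(u)|$. It is \emph{realized} if it consists of the loads of a decomposition.

Not every plan is realized. For $n\equiv5\pmod6$, the graph $K_n$ has a plan consisting of triangles and one single edge, with both roles of the edge loaded on the same vertex. We shall see that such failures are caused only by types used few times, or by a small class.

We use Dickson's lemma: every infinite subset of $\mathbb N^d$ has two distinct members that are comparable coordinatewise. The next lemma is a standard exchange argument in the style of Graver \cite{Graver}.

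\begin{lemma}\label{balance}
For every integer matrix $D$ and every $\Delta\ge0$ there is a $K$ with the following property. Integer vectors $r_1,\dots,r_k$ with $\|Dr_i-Dr_j\|\le\Delta$ for all $i,j$ can be replaced by integer vectors with the same sum, the same images $Dr_i$, and $\|r_i-r_j\|\le K$. If the original vectors are nonnegative, the new ones can be taken nonnegative.
\end{lemma}
\begin{proof}
Say that an integer vector $h\ne0$ \emph{reduces} $z$ if $Dh=0$ and each coordinate of $2h$ lies between $0$ and the same coordinate of $z$. Only finitely many integer vectors $z$ with $\|Dz\|\le\Delta$ are irreducible. Otherwise infinitely many of them share an orthant, an image under $D$ and a residue modulo $2$. Dickson's lemma then gives two of these, $z\ne z'$, with $|z_l|\le|z'_l|$ for all $l$, and $(z'-z)/2$ reduces $z'$.

Choose the replacement that minimizes the sum of the squares of all coordinates. If $h$ reduced $r_i-r_j$, then $r_i-h$ and $r_j+h$ would give a smaller sum and preserve nonnegativity. So every difference is irreducible.
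\end{proof}

Applying this to each class shows that a plan for a graph of defect at most $\Delta$ can be replaced by a $K$-even plan with the same census, where $K$ depends only on $\cF$ and $\Delta$.

We also need the multicolour form of the Beck--Fiala theorem \cite{BF,DS}.

\begin{lemma}\label{split}
A finite list of nonnegative vectors, each with coordinate sum at most $\Delta$, and with total $s$, can be split into any number $t\ge1$ of parts so that the total of each part is within $2\Delta$ of $s/t$ in every coordinate.
\end{lemma}
\begin{proof}
Assign a fraction $1/t$ of each vector to each part, and call a fraction \emph{free} while it lies in $(0,1)$. We vary the free fractions subject to two kinds of equations. The fractions of each vector sum to $1$. A coordinate of a part keeps its value as long as the coefficients of its free fractions sum to more than $2\Delta$. If $f>0$ fractions are free, they occur in at most $f/2$ equations of the first kind and fewer than $f/2$ of the second. So we can move until another fraction reaches $0$ or $1$. Once released, a coordinate changes by at most $2\Delta$.
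\end{proof}

Finally we state the graph case of Keevash's theorem on generalised partite decompositions. Any number of colours is allowed here.

\begin{thm}[{\cite[Theorem 7.8]{K2}, in the form given in \cite[Section 3]{K3}}]\label{keevash}
For every graph $H$ with vertex colours $1,\dots,t$ and every $\delta>0$ there are $c>0$, $s$ and $N_0$ such that the following holds for $N\ge N_0$. Let $G$ have colour classes $X_1,\dots,X_t$ of sizes between $\delta N$ and $N$. Let $p_{ij}$ be its density between $X_i$ and $X_j$ (inside $X_i$ if $i=j$). Suppose that:
\begin{enumerate}
\item $p_{ij}\ge\delta$ if $e_{ij}(H)>0$, and $p_{ij}=0$ otherwise;
\item any $k\le s$ distinct vertices, of colours $i_1,\dots,i_k$, have $(1\pm c)|X_j|\prod_lp_{i_lj}$ common neighbours in $X_j$, for every $j$;
\item the vector $(e_{ij}(G))$ is an integer multiple of $(e_{ij}(H))$, and for $x\in X_i$ the vector $(d_G(x,X_j))_j$ is an integer combination of the vectors $(d_j(u))_j$ of the vertices $u$ of $H$ of colour $i$.
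\end{enumerate}
Then $G$ decomposes into colour-preserving copies of $H$.
\end{thm}

Keevash requires the classes to have size at least $2^{-50|H|^3}N$. The form above follows by applying his theorem to many disjoint copies of the pair $(H,G)$, each with its own colours.

\section{Case $v$ and $w$ comparable}\label{comparable}

\subsection{Types with few copies}

The first lemma allows any number of colours. Loads are defined for arbitrary maps in the same way as for copies.

\begin{lemma}\label{swap}
Let $B$ have $q$ roles, and let $m\ge1$ colour-preserving maps from its roles to $G$ be given. Let $P$ be a set of roles, possibly empty, on which the maps restrict to edge-disjoint copies of $B[P]$. Suppose that the loads on $X_j$ are at most $\mu_j\le m/(5q)$. Suppose also that, whenever $B$ has an edge not inside $P$ with end colours $i,j$ (in either order), there is a $\Delta_{ij}$ with $\Delta_{ij}\mu_j\le m/(5q)$ such that every $x\in X_i$ satisfies
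\[
\#\{\text{non-neighbours of $x$ in $X_j$}\}+\sum_ur_{x,u}d_j(u)\le\Delta_{ij}.
\]
Then $G$ has $m$ edge-disjoint copies of $B$ with the same loads and the same restrictions to $P$.
\end{lemma}
\begin{proof}
We only exchange the values $Q(u)$ and $Q'(u)$ of two maps at a role $u\notin P$. This preserves the loads and the restrictions. Given $Q$ and $u$, call $Q'$ \emph{suitable} if $Q'(u)$ is not in the image of $Q$ and $Q(u)$ is not in the image of $Q'$. At most $2m/5$ maps are unsuitable. If $Q$ is not injective, it has a repeated value at some $u\notin P$, and a suitable exchange lowers the number of coincidences. So we may assume that all the maps are injective.

Call a pair of vertices \emph{blocked} if it is a non-edge of $G$ or the image of an edge under one of the maps. For an edge $e$ of $B$, call $(Q,e)$ \emph{faulty} if $Q(e)$ is a non-edge or is also the image of another such pair. If there is a faulty pair, there is one in which $e$ has an end $u\notin P$.

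Choose a suitable $Q'$ such that, for every neighbour $u'$ of $u$, neither $\{Q'(u),Q(u')\}$ nor $\{Q(u),Q'(u')\}$ is blocked. There are fewer than $2q$ such conditions. Each excludes at most $\Delta_{ij}\mu_j\le m/(5q)$ maps, for the appropriate $i,j$, so $Q'$ exists. After the exchange both maps are injective, and they send the edges at $u$ to distinct, previously unused edges of $G$. The number of faulty pairs has dropped, and we repeat.
\end{proof}

\begin{lemma}\label{sparse}
For all $\cF$ and $K$ there is an $\eps_0>0$ as follows. Let $r$ be a $K$-even plan for a graph $G$ of defect at most $\Delta$, where $\Delta\ge1$ and every nonempty class has at least $\Delta/\eps_0$ vertices. Let $\mathcal L\subseteq\cF$ consist of types with
\[
m_B\ge\Delta/\eps_0,\qquad m_B\le\eps_0|X_i||X_j|\ \text{ whenever }e_{ij}(B)>0.
\]
Then the types in $\mathcal L$ can be packed in $G$ with the loads given by $r$.

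The upper bound is not needed for $i=j=2$ if, for the types in $\mathcal L$ with $e_{22}>0$, the subgraphs induced by colour $2$ have already been packed in $G[W]$ with the loads given by $r$.
\end{lemma}
\begin{proof}
Take the types in nondecreasing order of $m_B$, deleting edges as they are used. When $B$ is reached, put $m=m_B$. All loads on $X_j$ of $B$ and of earlier types are at most $\mu_j=m/|X_j|+K$. We may therefore take $\Delta_{ij}=\Delta+O(m/|X_i|+1)$, with constants depending only on $\cF$ and $K$. Then $\mu_j/m=O(\eps_0)$, and for the relevant $i,j$,
\[
\frac{\Delta_{ij}\mu_j}{m}=O\Big(\frac{m}{|X_i||X_j|}+\frac{\Delta}{|X_j|}+\frac1{|X_i|}+\frac{\Delta}{m}\Big)=O(\eps_0).
\]
Apply Lemma~\ref{swap} to any maps with the required loads. Take $P$ to be the set of roles of colour $2$ if these have already been placed, and $P=\emptyset$ otherwise.
\end{proof}

\subsection{Types with many copies}

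\begin{lemma}\label{dense}
For all $\cF$ and $\delta>0$ there are $\eps>0$ and $N_0$ as follows. Let $G$ have $N\ge N_0$ vertices and defect at most $\eps N$, and let every nonempty class have at least $\delta N$ vertices. Suppose that every type with $m_B>0$ has an edge and satisfies $m_B\ge\delta N^2$. Then every $\eps N$-even plan for $G$ with census $m$ is realized.
\end{lemma}
\begin{proof}
Discard the types with $m_B=0$. Fix $s\ge2$ large enough for the uses of Theorem~\ref{keevash} below, and let $1/N_0\ll\eps\ll\delta$. Implicit constants depend only on $\cF$ and $\delta$.

\emph{Labelling the edges.} Independently give each edge with end colours $i,j$ the label $B$ with probability $p^B_{ij}=m_Be_{ij}(B)/e_{ij}(G)$. These probabilities sum to $1$, and each is zero or at least $\delta$. By Chernoff's bound, the following holds with probability $1-e^{-\Omega(\eps^2N)}$. For any $k\le s$ distinct vertices $x_l\in X_{i_l}$, any labels $B_l$ and any $j$,
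\begin{equation}\label{typ}
\#\{z\in X_j:\ x_lz\text{ has label }B_l\text{ for all }l\}=|X_j|\prod_lp^{B_l}_{i_lj}+O(\eps N).
\end{equation}
An integral mean is a most likely value of a multinomial distribution. So with probability at least $N^{-O(1)}$, each label $B$ occurs on exactly $m_Be_{ij}(B)$ edges with end colours $i,j$, for all $i,j$. Fix a labelling with both properties.

\emph{Correcting the degrees.} We want each $x\in X_i$ to have exactly $\sum_{u\in B}r_{x,u}d_j(u)$ edges labelled $B$ into $X_j$. By \eqref{typ} and evenness, each error is $O(\eps N)$. By (P1) the errors sum to zero over $x\in X_i$, and by (P2) they sum to zero over $B$.

For each ordered pair $(i,j)$ of nonempty classes, fix $B_0$ with $p^{B_0}_{ij}>0$ and treat the other labels $B$ in turn. While some $x\in X_i$ has too many edges labelled $B$ into $X_j$, some $x'\in X_i$ has too few. Pick $z\in X_j$ with $xz$ labelled $B$ and $x'z$ labelled $B_0$, and exchange these two labels. The counts at $z$ do not change. When all labels other than $B_0$ are correct, so is $B_0$.

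Each vertex serves as $x$ or $x'$ only $O(\eps N)$ times, so there are $O(\eps N^2)$ exchanges. We never pick a $z$ that has already been picked $\sqrt\eps N$ times; this excludes $O(\sqrt\eps N)$ vertices. Thus $O(\sqrt\eps N)$ edges are relabelled at each vertex, and by \eqref{typ} a choice of $z$ always remains. At the end \eqref{typ} holds with error $O(\sqrt\eps N)$. Let $G_B$ be the graph of edges labelled $B$, on the classes whose colours occur in $B$.

\emph{Forcing the loads.} We use auxiliary classes, much as in the encoding of resolvable designs in \cite{K2}. Form $B^+$ by attaching to each role $u$ of $B$ a pendant vertex with a new colour of its own. Form $G_B^+$ by adding, for each $u\in B$, a class $A_u$ of that colour and of size $\lceil N/\delta\rceil$. Join each $x\in X(u)$ to a uniformly random set of $r_{x,u}$ vertices of $A_u$, independently for all $x$ and $u$. This is possible because $m_B\le N^2/2$.

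Condition (1) of Theorem~\ref{keevash} and the size conditions hold for $(B^+,G_B^+)$, with $\delta^2/2$ and $\lceil N/\delta\rceil$ in place of $\delta$ and $N$. By \eqref{typ} and the Chernoff and hypergeometric tail bounds, some outcome satisfies condition (2) with relative error $O(\sqrt\eps)$. For condition (3), the edge counts of $G_B^+$ are $m_B$ times those of $B^+$. The degree vector of $x\in X$ is the combination of the degree vectors of the roles $u$ with coefficients $r_{x,u}$, and the condition is trivial on $A_u$.

So $G_B^+$ decomposes into $m_B$ copies of $B^+$. The edges from $x$ to $A_u$ show that exactly $r_{x,u}$ of these map $u$ to $x$. Deleting the pendant vertices and combining all $B$ realizes the plan.
\end{proof}

\begin{prop}\label{comp}
For all $\cF$, $K$ and $L\ge1$ there is an $\eps_1>0$ as follows. Suppose that $w=0$ or $v/L\le w\le v$. Let $G$ have defect at most $\Delta$, where $\Delta\ge1$, and let $v$ and every nonzero $m_B$ be at least $\Delta/\eps_1$. Then every $K$-even plan for $G$ with census $m$ is realized.
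\end{prop}
\begin{proof}
Let $f=|\cF|$ and choose $\eps_1\ll\delta_{f+1}\ll\dots\ll\delta_0\ll1$. Some interval $(\delta_{h+1},\delta_h]$ contains none of the $f$ numbers $m_B/n^2$. Use Lemma~\ref{sparse} to pack the types with $m_B>0$ that are edgeless or have $m_B\le\delta_{h+1}n^2$. The remaining graph has defect $O(\delta_{h+1}n)$, and the rest of the plan is a plan for it. Lemma~\ref{dense} applies with $\delta=\delta_h$.
\end{proof}

\section{Case $v$ and $w$ large}\label{large}

We now drop every restriction on the ratio $v/w$.

\begin{thm}\label{realize}
For every family $\cF$ without isolated roles and every $\Delta\ge1$ there is an $M$ as follows. Let $G$ be a graph on $V\cup W$ of defect at most $\Delta$. Let $v$, $w$ and every nonzero $m_B$ be at least $M$. Then $G$ has a decomposition with census $m$ if and only if it has a plan with census $m$.
\end{thm}
\begin{proof}
Only sufficiency needs proof. Implicit constants depend only on $\cF$ and $\Delta$. By symmetry assume $w\le v$, and by Lemma~\ref{balance} take the plan $r$ to be $O(1)$-even. With $f=|\cF|$, choose
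\[
1/M\ll1/L\ll\delta_{f+1}\ll\dots\ll\delta_0\ll1.
\]
If $v\le Lw$, Proposition~\ref{comp} applies. So assume $v>Lw$.

Choose $h$ such that no $m_B/(vw)$ lies in $(\delta_{h+1},\delta_h]$, and put $\eps=\delta_{h+1}$ and $\delta=\delta_h$. A type is \emph{light} if $0<m_B\le\eps vw$ and \emph{heavy} if $m_B>\delta vw$. Discard types with $m_B=0$. A type with $e_{22}>0$ has $m_B\le w^2$ and is therefore light. Below, degrees and non-neighbours refer to the graph of edges not yet used.

\medskip\noindent\textbf{Step 1: the light types.}
Consider the subgraphs induced by colour $2$ in the types with $e_{22}>0$. The plan restricts to a plan for decomposing $G[W]$ into these. Realize it by the one-class case of Proposition~\ref{comp}. Then pack all light types by Lemma~\ref{sparse}.

No edge inside $W$ remains. Each vertex of $V$ has $O(\eps w)$ non-neighbours, and each vertex of $W$ has $O(\eps v)$ non-neighbours in $V$. Let $\cH$ be the set of heavy types with a role of colour $2$. These must cover all remaining edges between $V$ and $W$. Each has such an edge, so $\delta vw<m_B\le vw$ for $B\in\cH$.

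\medskip\noindent\textbf{Step 2: cutting $V$ into parts of size $\Theta(w)$.}
For each $B\in\cH$ fix a role $u_B$ of colour $1$. To $x\in V$ attach the vector of differences $r_{x,u}-r_{x,u_B}$, over all $B\in\cH$ and all roles $u\in B$ of colour $1$. These vectors are bounded, and they sum to zero by (P1). By Dickson's lemma there are only finitely many minimal zero-sum multisets of such vectors. So $V$ splits into zero-sum sets $A$ of size $O(1)$.

To each $A$ attach a new vector, listing $|A|$ and, for each $y\in W$, the number of non-neighbours of $y$ in $A$. Its coordinate sum is $O(\eps w)$. Let $\lambda$ be ten times the sum of the degrees of all roles of $\cF$, and let $t=\lfloor v/(\lambda w)\rfloor$, so that $\lambda w\le v/t\le2\lambda w$. Lemma~\ref{split} groups the sets $A$ into parts $V_1,\dots,V_t$ such that:
\begin{enumerate}
\item[(a)] $|V_i|=v/t+O(\eps w)$;
\item[(b)] each $y\in W$ has $O(\eps w)$ non-neighbours in each $V_i$;
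\item[(c)] for $B\in\cH$, the sum $m_{B,i}=\sum_{x\in V_i}r_{x,u}$ is the same for all roles $u\in B$ of colour $1$.
\end{enumerate}

\medskip\noindent\textbf{Step 3: correcting residues.}
Let $g$ be the greatest common divisor of the numbers $d_1(u)$ over the roles of colour $2$ in $\cH$. Then $g$ divides $e_{12}(B)$ for $B\in\cH$. By (P2), it divides $d(y,V)$ for all $y\in W$. It also divides $\sum_{B\in\cH}m_{B,i}e_{12}(B)$, which is the number of edges between $V_i$ and $W$. We shall make $g$ divide every $d(y,V_i)$.

Fix $B\in\cH$ and an edge $uu'$ of $B$, with $u$ of colour $1$ and $u'$ of colour $2$. For each $i<t$ choose integers $0\le b_y\le2g$, for $y\in W$, with
\[
b_y\equiv-d(y,V_1\cup\dots\cup V_i)\pmod g,\qquad\sum_yb_y=gw.
\]
This is possible because the least nonnegative residues sum to a multiple of $g$ below $gw$.

Now place two batches of $gw$ copies of $B$. In the first batch $u$ goes to $V_{i+1}$ and the other roles of colour $1$ go to $V_i$. In the second batch $V_i$ and $V_{i+1}$ are interchanged. In each batch every $y\in W$ has load $g$ for every role of colour $2$, except that its load for $u'$ in the first batch is $b_y$. Loads on $V$ are arbitrary, subject to being at most $g$.

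Each batch exists by Lemma~\ref{swap}, with $P=\emptyset$ and the three classes $V_i,V_{i+1},W$. Indeed, the loads are at most $2g$, and the relevant degree bounds in that lemma are $O(\eps w)$. All batches together use $O(1)$ edges at each vertex of $V$, and $O(1)$ edges from each $y$ to each part, so these bounds and (b) persist.

Modulo $g$, the two batches use $b_y$ edges from $y$ to $V_{i+1}$ and $-b_y$ edges from $y$ to $V_i$. They therefore make $d(y,V_1\cup\dots\cup V_i)$ divisible by $g$, and leave the residues of the other such partial sums unchanged. After all batches are placed, $g$ divides every $d(y,V_i)$.

Subtract the loads of the batches from the $r_{x,u}$ with $x\in V$. The two batches for $i$ use each role of colour $1$ exactly $gw$ times in $V_i$ and $gw$ times in $V_{i+1}$. So (c) still holds, with updated numbers $m_{B,i}$. For $x\in V_i$ and roles $u$ of colour $1$ in $B\in\cH$, we now have
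\[
r_{x,u}=m_{B,i}/|V_i|+O(1),\qquad r_{x,u}\le2w,\qquad\delta w^2\le m_{B,i}=O(w^2).
\]

\medskip\noindent\textbf{Step 4: covering the edges between $V_i$ and $W$.}
Fix $i$. We first choose new loads on $W$. Index the vectors $z=(m_{B(u),i})_u$ and $d=(d_1(u))_u$ by the roles of colour $2$ in $\cH$. Order $W$, and let $D_k$ count the edges between $V_i$ and the first $k$ vertices. Then $g$ divides $D_k$, and $D_w=d\cdot z$.

By rounding and B\'ezout's identity there are integer vectors
\[
s_k=(D_k/D_w)z+O(1)\quad\text{with}\quad d\cdot s_k=D_k,\quad s_0=0,\quad s_w=z.
\]
Give the $k$th vertex of $W$ the load vector $s_k-s_{k-1}$. By (b) this is $z/w+O(\eps w)$, so it is positive. These loads satisfy (P1) for the census $(m_{B,i})$, and (P2) towards $V_i$.

A vertex $x\in V_i$ needs $\sum_ur_{x,u}d_1(u)\le\lambda w/5$ edges inside $V_i$ for the types in $\cH$. Its surplus degree in $V_i$ is thus at least $w$. The surpluses agree up to $O(\eps w)$ and have an even sum. Introduce a dummy type consisting of one edge of colours $1,1$. Divide each surplus between its two roles as equally as possible, rounding so that the two totals agree. Temporarily restore all edges inside $W$, and assign them in the same way to a dummy edge of colours $2,2$.

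We now have an $O(\eps w)$-even plan for a graph on $V_i\cup W$ of defect $O(\eps w)$, and every count is at least $\delta w^2$. Realize it by Lemma~\ref{dense}, with parameter $\delta/(4\lambda)^2$, and discard the dummy copies. Different values of $i$ use disjoint sets of edges. After all $i$ are treated, every edge meeting $W$ is covered.

\medskip\noindent\textbf{Step 5: the rest of $V$.}
Every type placed so far has exactly its originally planned loads on $V$, and so has $m_B$ copies. The remaining types are heavy and lie inside $V$. Their loads form an $O(1)$-even plan for the remaining graph on $V$, which has defect $O(w)$. Since $v>Lw$ and their counts exceed $\delta vw$, the one-class case of Proposition~\ref{comp} completes the decomposition.
\end{proof}

\section{$\ON(n,v;C,C')$ and $\MON(n,v;C,C')$ for all $n$ and $v$}

A set of integer vectors is \emph{Presburger} if it is defined from integer linear inequalities by Boolean operations and quantifiers over the integers. We use the following standard fact \cite{Cluckers}. If a function has a Presburger graph, then its domain splits into finitely many sets, each defined by linear inequalities and congruences, on each of which the function is affine with rational coefficients.

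A plan has an unbounded number of variables. The next lemma removes them; related reductions are used for block-structured integer programs \cite{CKLPP}.

\begin{lemma}\label{sums}
For every integer matrix $D$ there is a Presburger set $S$ such that, for $k\ge1$, a vector $z\ge0$ is a sum of $k$ nonnegative integer solutions of $Dr=b$ if and only if $(z,k,b,kb)\in S$.
\end{lemma}
\begin{proof}
Let $D$ have $d$ columns, and let $D_I$ be its submatrix with column set $I$. Let $K$ be an integer given by Lemma~\ref{balance} for $D$ and $\Delta=0$. Define integers $0=T_0<\dots<T_{d+1}$ as follows. Given $T_h$, put $E_I=\{0,\dots,T_h+K\}^I$. Let $T_{h+1}$ be a valid constant in Lemma~\ref{balance} for every $D_J$, with $\Delta$ the largest value of $\|D_Ie-D_Ie'\|$ over all $I$ and all $e,e'\in E_I$.

For given $z$ and $k$, some interval $(T_hk,T_{h+1}k]$ contains no coordinate of $z$. Let $I$ index the coordinates that are at most $T_hk$, and let $J$ index the others. We claim that $z$ is a sum of the required kind if and only if $Dz=kb$ and there are integers $n_e\ge0$, for $e\in E_I$, such that
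\[
\sum_en_e=k,\qquad\sum_en_ee=z_I,\qquad b-D_Ie\in D_J\mathbb Z^J\ \text{ whenever }n_e>0.
\]
These conditions, and the choice of $h$ and $I$, are Presburger in $(z,k,b,kb)$. So the claim proves the lemma.

For necessity, balance the summands by Lemma~\ref{balance}. Their restrictions to $I$ then lie in $E_I$.

For sufficiency, list each $e$ exactly $n_e$ times, as $e_1,\dots,e_k$. For $i<k$ choose $s_i\in\mathbb Z^J$ with $D_Js_i=b-D_Ie_i$. Put $s_k=z_J-\sum_{i<k}s_i$; since $Dz=kb$, it satisfies the corresponding equation. By Lemma~\ref{balance} we may assume that $\|s_i-s_j\|\le T_{h+1}$. Every coordinate has mean greater than $T_{h+1}$, so all the $s_i$ are nonnegative. The vectors $(e_i,s_i)$ are the required summands.
\end{proof}

Call a condition on $(v,w,m)$ \emph{definable} if it is equivalent to membership of $(v,w,v^2,vw,w^2,m)$ in a fixed Presburger set.

\begin{thm}\label{census}
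For every family $\cF$ without isolated roles, the condition that $K_{V\cup W}$ has a decomposition with census $m$ is definable.
\end{thm}
\begin{proof}
Let $f=|\cF|$ and define $1=T_0<\dots<T_{f+1}$ as follows. A packing with at most $T_h$ copies of each type has boundedly many vertices, say at most $\Delta_h$. Let $T_{h+1}$ exceed $T_h$, $\Delta_h$, and the constant $M$ of Theorem~\ref{realize} for defect $\Delta_h$.

\medskip\noindent\textbf{Case 1: $v,w\ge T_{f+1}$.}
Some interval $(T_h,T_{h+1}]$ contains no $m_B$. Call $B$ \emph{rare} if $m_B\le T_h$, and let $m'$ be $m$ with the rare entries set to zero. By Theorem~\ref{realize}, a decomposition with census $m$ exists if and only if
\begin{quote}
there is a packing $\cR$ with census $m-m'$ such that $K_X-E(\cR)$ has a plan with census $m'$.
\end{quote}
Up to colour-preserving permutations of $X$, there are finitely many possibilities for $h$ and $\cR$. So it suffices to show that, for fixed $\cR$, the existence of the plan is definable.

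Let $Z$ be the vertex set of $\cR$. We quantify directly over the loads of the vertices in $Z$. The other $k=v-|Z\cap V|$ vertices of $V$ all satisfy one system $Dr=b$, namely (P2) with $b=(v-1,w)$. The sum of their load vectors is prescribed by (P1). Lemma~\ref{sums} expresses this, and $kb$ is affine in $v,w,v^2,vw$. The same argument applies to $W$.

\medskip\noindent\textbf{Case 2: $\min(v,w)<T_{f+1}$.}
By symmetry we may fix $w$. A \emph{refined type} is a pair $(B,\phi)$, where $\phi$ injects the roles of colour $2$ of $B$ into $W$. There are finitely many refined types, each given its own copy of the roles. Since $m_B=\sum_\phi m_{B,\phi}$, it suffices to show that refined censuses are definable.

Let $G$ be obtained from $K_X$ by removing a bounded packing $\cR$ that covers all edges inside $W$. Consider refined types with $e_{22}=0$. A \emph{refined plan} for $G$ assigns loads, on $V$ only, to their roles of colour $1$. It must satisfy (P1), and (P2) for $j=1$. In addition, for each $x\in V$ and $y\in W$,
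\[
\sum_{u:\ y=\phi(u')\text{ for a neighbour }u'\text{ of }u}r_{x,u}=
\begin{cases}1&\text{if }xy\in E(G),\\0&\text{otherwise.}\end{cases}
\]
Every decomposition of $G$ gives a refined plan.

Conversely, suppose that a refined plan exists, and that $v$ and its nonzero counts are large in terms of $\cF$, $w$ and the size of $\cR$. Lemma~\ref{balance} makes the plan even. The one-class case of Proposition~\ref{comp} then decomposes $G[V]$, with these loads, into the subgraphs induced by colour $1$. Extending each copy by its map $\phi$ covers each edge of $G$ between $V$ and $W$ exactly once.

We can now repeat the argument of Case 1 with refined types and new thresholds, again starting from $T_0=1$. A refined type with $e_{22}>0$ is used at most once, so it is rare. We may therefore require $\cR$ to cover all edges inside $W$. The vertices of $V$ outside $\cR$ share the right-hand side $b=(v-1,1,\dots,1)$, so Lemma~\ref{sums} applies. This handles all sufficiently large $v$. Only finitely many triples $(v,w,m)$ with a decomposition remain, and they can be listed.
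\end{proof}

\begin{thm}\label{main}
Let $C>C'\ge1$. The set of all pairs $(v,w)$ of nonnegative integers has a partition into finitely many regions with the following properties.
\begin{enumerate}
\item Each region is defined by finitely many congruences on $v$ and $w$ and finitely many polynomial inequalities of degree at most two.
\item On each region, $\cost\ON(v+w,v;C,C')$ and $\wavecost\MON(v+w,v;C,C')$ are polynomials in $v,w$ of degree at most two, with rational coefficients.
\end{enumerate}
The same holds for the existence and the least drop cost of a grooming with at most $\Lambda$ wavelengths, with $\Lambda$ as a third variable that enters linearly.
\end{thm}
\begin{proof}
Let $S$ be the Presburger set given by Theorem~\ref{census} for $\cF(C,C')$. For $p\in\mathbb N^5$, minimize $\sum m_B|B|$ over the $m\ge0$ with $(p,m)\in S$. Among the minimizers, minimize $\sum m_B$. Both minima are functions of $p$ with Presburger graphs, so they are piecewise affine. Now substitute $p=(v,w,v^2,vw,w^2)$. Linear inequalities become quadratic ones, and each congruence becomes a union of residue classes of $(v,w)$. For the last statement, add the constraint $\sum m_B\le\Lambda$.
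\end{proof}

\section{Explicit formulas}

In this section $\cF=\cF(C,C')$, and all constants depend only on $C$.

\subsection{Two programs for the drop cost}

Let $\IP(v,w)$ be the least value of $\sum m_B|B|$ over all plans for $K_X$. Let
\[
\LP(v,w)=\max\Big\{\alpha\binom v2+\beta vw+\gamma\binom w2\Big\},
\]
where the \emph{prices} $\alpha,\beta,\gamma$ satisfy $\alpha i+\beta j+\gamma k\le a+b$ for all nonnegative integers with
\[
i\le\min\Big(C',\binom a2\Big),\qquad j\le ab,\qquad k\le\binom b2,\qquad i+j+k\le C.
\]
These constraints say that no type has a price greater than its number of roles. By duality, $\LP(v,w)$ is the least value of $\sum m_B|B|$ over real $m\ge0$ with
\begin{equation}\label{primal}
\sum_Bm_B\big(e_{11}(B),e_{12}(B),e_{22}(B)\big)=\Big(\binom v2,\ vw,\ \binom w2\Big).
\end{equation}
The maximum is attained at one of finitely many vertices of the price polyhedron. So changing the right side of \eqref{primal} by $O(n)$, keeping it nonnegative, changes the optimum by $O(n)$.

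\begin{thm}\label{programs}
There is a constant $K$ such that:
\begin{enumerate}
\item $0\le\cost\ON(n,v;C,C')-\IP(v,w)\le K$ whenever $v,w\ge K$;
\item $0\le\cost\ON(n,v;C,C')-\LP(v,w)\le Kn$ for all $v,w$.
\end{enumerate}
\end{thm}
\begin{proof}
The lower bounds hold because a grooming gives a plan, and a plan satisfies \eqref{primal}. For the upper bounds, take $M\ge3$ from Theorem~\ref{realize} with $\Delta=1$, and first assume $v,w\ge M$.

Start with an optimal plan. To \emph{break} a copy of $B$, lower $m_B$ by one and remove one unit of load from each role of $B$. Then replace each edge of $B$ by a single-edge type, loaded on the two vertices concerned. The result is a plan whose cost is greater by at most $2C$. Break at most $3M$ copies so that each of the three single-edge types has count at least $M$. Then break all copies of every type whose count is below $M$. This takes $O(1)$ operations, and Theorem~\ref{realize} gives (1).

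For (2), let $m^*$ be an optimal solution of \eqref{primal}, and put $m_B=\max(0,\lfloor m_B^*\rfloor-n)$. Spread each role $u$ as equally as possible over $X(u)$. Every load is at most $m^*_{B(u)}/|X(u)|$, so the left side of (P2) never exceeds the right side. The total shortfall is $O(n)$. It is even within each class, and it is the same on both sides for the edges between $V$ and $W$. So $O(n)$ single edges complete a plan. Hence $\IP\le\LP+O(n)$, and (2) follows from (1).

If $v$ or $w$ is below $M$, add $M$ vertices to each class. This does not lower the cost, and it changes $\LP$ by $O(n)$.
\end{proof}

\subsection{When the second period is free}

Let $\rho$ be the least ratio of vertices to edges among graphs with at most $C$ edges, and call a type in $\cF$ \emph{tight} if it attains $\rho$. Every grooming costs at least $\rho\binom n2$. Theorem~\ref{programs} with $v=0$ gives $\cost\ON(n,C)=\rho\binom n2+O(n)$. Define
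\[
\theta=\max\Big\{\frac{2e_{11}(B)}{e_{12}(B)}:\ B\text{ tight},\ e_{11}(B)>0\Big\}\in(0,\infty].
\]
For $C=4$ and $C'=1,2,3$ this gives $\theta=1,2,\infty$, in agreement with the breakpoints in \cite{BCGQS}.

\begin{lemma}\label{conic}
A tight type satisfies $e_{12}^2\ge4e_{11}e_{22}$. The inequality is strict if the type has both colours, $q$ roles, and more than $q(q-2)/2$ edges.
\end{lemma}
\begin{proof}
Let the type have $q$ roles and $e$ edges. Then $e>\binom{q-1}2$, since otherwise $e$ edges would fit on fewer vertices. Comparison with $K_{q-1}$ gives $e/q\ge(q-2)/2$, so at most $q/2$ pairs of roles are non-adjacent. We may assume that there are $a\ge1$ and $b\ge1$ roles of the two colours. Then $e_{12}\ge ab-q/2\ge0$, and $q^2/4\ge ab$ gives
\[
e_{12}^2\ge(ab-q/2)^2\ge ab(ab-q+1)=4\binom a2\binom b2\ge4e_{11}e_{22}.
\]
The first inequality is strict when fewer than $q/2$ pairs are non-adjacent.
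\end{proof}

\begin{thm}\label{threshold}
\begin{enumerate}
\item If $\theta=\infty$ or $v\le\theta w$, then $\cost\ON(n,v;C,C')=\rho\binom n2+O(n)$.
\item If $\theta<\infty$, there is a $c>0$ such that, for all $v,w$,
\[
\cost\ON(n,v;C,C')\ge\rho\binom n2+c\,v(v-1-\theta w).
\]
In particular, there is a $K$ such that $\cost\ON(n,v;C,C')>\cost\ON(n,C)$ whenever $v\ge\theta w+K$.
\end{enumerate}
\end{thm}
\begin{proof}
For the lower bound, take the prices $(\rho+2c,\ \rho-c\theta,\ \rho)$. They are feasible for tight types by the definition of $\theta$, and for all other types when $c$ is small. This gives the inequality in (2). If $v\ge\theta w+K$, its last term is at least a fixed positive multiple of $(K-1)n$, which proves the final assertion.

Now consider (1). If $\theta=\infty$, Lemma~\ref{conic} shows that some tight type lies inside $V$, and so has at most $C'$ edges. The cost is then at most $\cost\ON(n,C')=\rho\binom n2+O(n)$.

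Otherwise let $B^*$ attain $\theta$, with edge counts $(i,j,k)$. For fixed $n$ the cost is nondecreasing in $v$, so we may assume $v=\theta w-O(1)$. Up to $O(n)$, the right side of \eqref{primal} is then $(\theta^2w^2/2,\ \theta w^2,\ w^2/2)$. Taking $\theta w^2/j$ copies of $B^*$ gives the first two coordinates exactly. It gives $(4ik/j^2)w^2/2\le w^2/2$ in the third, and a tight type inside $W$ supplies the rest. Thus $\LP(v,w)\le\rho\binom n2+O(n)$, and Theorem~\ref{programs} applies.
\end{proof}

For about half of all ratios $C$ we can remove the error term. Let $\nu(e)$ be the least $p$ with $\binom p2\ge e$. Among lists $e_1,e_2,\dots$ of integers in $[1,C]$ with sum $\binom n2$, let $\kappa(n)$ be the least value of $\sum\nu(e_l)$. Let $\omega(n)$ be the least length of a list attaining $\kappa(n)$.

\begin{thm}\label{exact}
Suppose that $\binom q2-\frac q2<C<\binom q2$ for some integer $q\ge3$. Then $\theta$ is finite, and there is a $K$ such that, whenever $v\le\theta w-K$,
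\[
\cost\ON(n,v;C,C')=\cost\ON(n,C)=\kappa(n),\qquad\wavecost\MON(n,v;C,C')=\omega(n).
\]
\end{thm}
\begin{proof}
The tight graphs are those with $q$ vertices and exactly $C$ edges, so $\theta<\infty$. Every grooming costs at least $\kappa(n)$, and one of that cost has at least $\omega(n)$ blocks. It suffices to construct a grooming attaining both values. We fix a large constant $T$, then $K$ large in terms of $T$, and then take $n$ large; enlarging $K$ at the end excludes small $n$. By monotonicity we may take $v$ as large as the hypothesis allows, so that $K\le\theta w-v\le K+\theta+1$.

Take a list attaining $\kappa(n)$ and $\omega(n)$. Fewer than $C$ of its terms are below $C$. Otherwise some of these terms would sum to a multiple of $C$, and replacing them by terms equal to $C$ would be cheaper. For each term $e<C$, place a graph with $e$ edges and $\nu(e)$ vertices inside $W$, these graphs being vertex-disjoint. The remaining graph $G$ has defect at most $C$, and its number of edges is divisible by $C$. We must decompose $G$ into tight types.

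Let $H$ be $K_q$ minus a matching of $\binom q2-C$ edges. It has vertices of both degrees $q-1$ and $q-2$. Colour $H$ in four ways $B_0,\dots,B_3$, in which the roles of colour $1$ are, respectively: none; one vertex of degree $q-1$; one vertex of degree $q-2$; two adjacent vertices. The vectors $(e_{11},e_{12},e_{22})$ of these types generate all integer vectors with coordinate sum divisible by $C$. For each colour, the vectors $(d_1(u),d_2(u))$ of their roles include $(0,q-1)$, $(0,q-2)$ and one with first entry $1$. So they generate $\mathbb Z^2$.

Let $B^*$ attain $\theta$, with edge counts $(i,j,k)$. To match the three edge counts of $G$, start with $Tn$ copies of each of $B_0,\dots,B_3$, and add real multiples of three types.
\begin{itemize}
\item Use $B^*$ for the remaining edges inside $V$.
\item The number of edges left between $V$ and $W$ is $v(\theta w-v)/\theta+O(Tn)$, which is positive and $O(Kn)$. Use $B_1$ for these.
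\item The number of edges left inside $W$ is at least $(1-4ik/j^2)w^2/2-O(Kn)$, which is positive by Lemma~\ref{conic}. Use $B_0$ for these.
\end{itemize}
Round the multiples down, and correct the error by bounded changes to the counts of $B_0,\dots,B_3$. This gives a census $m$ on these types with the edge counts of $G$, in which every count is at least $Tn-O(1)$.

The degree vectors generate $\mathbb Z^2$, so (P1) and (P2) have a solution in integers of either sign. Indeed, solve (P2) at all but one vertex of each class, and let (P1) determine the last vertex. By Lemma~\ref{balance} we can make the solution even, with a constant independent of $T$. For large $T$ it is then nonnegative, so it is a plan. Theorem~\ref{realize} completes the proof.
\end{proof}

\subsection{Case $C=5$}

\begin{cor}
The formulas of Table~\ref{five} hold.
\end{cor}
\begin{proof}
The only tight graph is $K_4-e$, so $\rho=\frac45$. Its colourings with $0<e_{11}<5$ have edge counts $(1,3,1)$, $(1,4,0)$, $(2,3,0)$ and $(3,2,0)$. This gives the stated values of $\theta$. The first row and the exact formula follow from Theorems~\ref{threshold} and~\ref{exact}. For the other four rows, in order, use the following data.
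\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
C'&(\alpha,\beta,\gamma)&\text{edge counts of three types}\\ \hline
1&(2,\frac25,\frac45)&(1,0,0),\ (1,3,1),\ (0,0,5)\\
1&(2,\frac12,\frac12)&(1,0,0),\ (1,3,1),\ (1,4,0)\\
2&(\frac32,\frac13,\frac45)&(2,0,0),\ (2,3,0),\ (0,0,5)\\
3,4&(1,\frac12,\frac45)&(3,0,0),\ (3,2,0),\ (0,0,5)
\end{array}
\]
The first type in each row is an edge, a path or a triangle inside $V$. The other types are colourings of $K_4-e$.

No type has price above $6$, so feasibility needs checking only for $a+b\le5$. This is immediate from the facts that $i\ge1$ forces $a\ge2$ and $i\ge2$ forces $a\ge3$. Each listed type has price equal to its number of roles. In the corresponding range of Table~\ref{five}, the vector $(v^2/2,vw,w^2/2)$ is a nonnegative combination of the three listed vectors. So the prices are optimal up to $O(n)$, and Theorem~\ref{programs} applies.
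\end{proof}

\section{Conclusions}

For every pair of ratios, the drop cost and the wavecost of two-period grooming have exact finite descriptions of the kind previously known for $C\le4$. The leading terms of the cost are explicit, and so is the threshold at which the second period affects them.

Theorem~\ref{main} proves that the full table exists but does not write it out. Its thresholds inherit the very large constants of Theorem~\ref{keevash}, so it does not replace the explicit small constructions of \cite{BCGQS,CQS1}. A usable formula for all $C$ and all small $n$ would settle a famous open problem: $\cost\ON\big(q^2+q+1,\binom{q+1}2\big)$ equals $(q+1)(q^2+q+1)$ if and only if a projective plane of order $q$ exists. Two more accessible tasks remain. One is to list the lower order terms and the small exceptions for $C=5$. The other is to extend Theorem~\ref{realize} to three or more classes of unrelated sizes, which would cover grooming over more periods.

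\end{document}
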